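\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[top=3cm,bottom=3cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\HH}{\mathscr{H}^1}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{A short proof of the trend to equilibrium\\ for the relativistic Fokker-Planck equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
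Arnold and Toshpulatov showed that solutions of the relativistic Fokker-Planck equation with a confining potential approach the equilibrium exponentially fast in a weighted $L^2$ space. We give a short, self-contained proof of their theorem, with explicit constants. Its Lyapunov functional uses the momentum where the standard construction uses the velocity. The force then drops out of all error terms, and no abstract hypocoercivity theorem or weighted Poincar\'e inequality is needed. The constants stay bounded as the speed of light tends to infinity. We also derive their Sobolev decay and regularization theorems from a single further inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is concerned with the large-time behavior of the relativistic Fokker-Planck equation \cite{DH,AC}
\begin{equation}\label{Eq}
\begin{cases}
\partial_t f+v\cdot\nabla_x f-\nabla_x V(x)\cdot\nabla_p f=\diver_p\big(D(p)\nabla_p f+pf\big),\qquad x,p\in\R^d,\ t>0,\\
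f_{|t=0}=f_0,
\end{cases}
\end{equation}
in any dimension $d$, with the physical constants set to one. Here $f$ is the density of particles with position $x$ and momentum $p$, and $V$ is an external potential. The energy, the velocity and the diffusion matrix are
\[
p_0=\sqrt{1+|p|^2},\qquad v=\frac{p}{p_0},\qquad D=\frac{I+p\otimes p}{p_0}.
\]
The equation \emph{conserves mass}, and we normalize $\int f_0\,dxdp=1$. If $e^{-V}$ is integrable, it has the \emph{global equilibrium}
\[
f_\infty(x,p)=\rho_\infty(x)M(p),\qquad \rho_\infty=\frac{e^{-V}}{\int e^{-V}dx},\qquad M=\frac{e^{-p_0}}{\int e^{-p_0}dp}.
\]
It is also \emph{dissipative}: the weighted $L^2$ distance to $f_\infty$ decreases. But the dissipation sees only derivatives in $p$, so it does not give a rate by itself.

For the classical kinetic Fokker-Planck equation ($v=p$, $D=I$) this obstacle is well understood. Exponential decay follows from modified $H^1$ norms \cite{Vil}, from the modified $L^2$ norms of H\'erau \cite{Her06} and Dolbeault, Mouhot and Schmeiser \cite{DMS}, or from space-time Poincar\'e inequalities \cite{CLW}. Fan, Li and Lu \cite{FLL} recently gave a short version of the $L^2$ method for potentials whose Hessian is bounded below. General kinetic energies with constant diffusion are treated in \cite{ST,BFLS,BS}, and variable diffusion with the classical transport in \cite{BG}.

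For \eqref{Eq}, the homogeneous problem was studied in \cite{Angst,AC2}, the periodic problem without force in \cite{Cal}, and singular forces, with algebraic rates, in \cite{DNT}. Exponential convergence with a confining potential is due to Arnold and Toshpulatov \cite{AT}. Their main theorem, on decay in $L^2$, is obtained from the abstract theorem of \cite{DMS}. Checking its hypotheses requires bounds on two auxiliary operators. One of these bounds rests on a weighted elliptic estimate, which rests in turn on two weighted Poincar\'e inequalities.

Here we prove the same theorem by one elementary lemma and one differentiation. Let $\phi(x)$ solve a Poisson equation whose source is the spatial density. The construction of \cite{DMS} tests the solution against $v\cdot\nabla_x\phi$. We test it against $p\cdot\nabla_x\phi$. The transport operator $\T=v\cdot\nabla_x-\nabla_xV\cdot\nabla_p$ acts on these two functions as follows:
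\begin{equation}\label{compare}
\begin{aligned}
\T(v\cdot\nabla_x\phi)&=v\cdot(\nabla_x^2\phi)\,v-\nabla_xV\cdot(\nabla_pv)\nabla_x\phi,\\
\T(p\cdot\nabla_x\phi)&=v\cdot(\nabla_x^2\phi)\,p-\nabla_xV\cdot\nabla_x\phi .
\end{aligned}
\end{equation}
In the first line the force term depends on $p$. It produces an error which requires an $L^2$ bound on $|\nabla_xV||\nabla_x\phi|$, and this is what the weighted inequalities of \cite{AT} are for. In the second line the force term is independent of $p$. It becomes part of the Poisson equation and is never estimated.

The general scheme is that of \cite{Her06,DMS}. Correctors built on a Poisson equation appear in \cite{BCMT}. When $v=p$ our functional is the unshifted one of \cite{FLL}, where Bochner's formula is used in the same way. As in \cite{GS}, we compute on a core of test functions. Our contributions are the choice made in \eqref{compare}, the direct proof of Lemma \ref{lem:poisson} under the growth condition of \cite{AT}, and a treatment of the Sobolev estimates that avoids the long matrix computations of \cite{AT}. As a by-product, the $L^2$ estimate is uniform in the Newtonian limit, a question left open in \cite{AT}.

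Section \ref{sec:main} states the results. Section \ref{sec:L2} proves the main theorem and does not depend on Section \ref{sec:H1}, which treats regularization and Sobolev decay. Section \ref{sec:limit} deals with the Newtonian limit, and Section \ref{sec:concl} concludes. The Appendix contains the construction of the semigroup and a mollification argument.

\section{Setting and main result}\label{sec:main}

Let $d\mu=f_\infty\,dxdp$, and let $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ be the scalar product and the norm of $L^2(\mu)$. Functions of $x$ are also regarded as functions of $(x,p)$, and for them we write $\nabla=\nabla_x$. Matrices carry the Frobenius norm. Since $\nabla_pM=-vM$ and $Dv=p$, the function $h=(f-f_\infty)/f_\infty$ has $\mu$-mean zero and solves
\begin{equation}\label{Eqh}
\partial_th+\T h=\LL h,\qquad \LL h:=\frac1M\diver_p(MD\nabla_ph).
\end{equation}
For $h\in C_c^\infty(\R^{2d})$ and $\psi\in H^1_\loc(\R^{2d})$, integration by parts gives
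\begin{equation}\label{ibp}
\langle\T h,\psi\rangle=-\langle h,\T\psi\rangle,\qquad \langle\LL h,\psi\rangle=-\int\nabla_ph\cdot D\nabla_p\psi\,d\mu .
\end{equation}
As in \cite{AT}, the solution is $h(t)=e^{t(\LL-\T)}h_0$. The generator is the closure of $\LL-\T$ on $C_c^\infty(\R^{2d})$; see Lemma \ref{lem:semigroup}. We set
\[
\Pi h:=\int hM\,dp,\qquad \mathcal D[h]:=\int\nabla_ph\cdot D\nabla_ph\,d\mu,\qquad m^2:=\int(1+|p|^2)^2M\,dp\ge1 .
\]
The measure $M\,dp$ satisfies a Poincar\'e inequality \cite{AC2}, which is reproved in Lemma \ref{lem:PM}. Integrated in $x$, it says that for some $\kappa_1>0$
\begin{equation}\label{PM}
\kappa_1\|h-\Pi h\|^2\le\mathcal D[h],\qquad h\in C_c^\infty(\R^{2d}).
\end{equation}

\begin{assumption}\label{ass}
The potential satisfies $V\in C^2(\R^d)$ and $e^{-V}\in L^1(\R^d)$, and there are $\kappa_2,c_3>0$ such that:
\begin{itemize}
\item[i)] $\kappa_2\|\phi\|^2\le\|\nabla\phi\|^2$ for all $\phi\in H^1(\R^d,\rho_\infty)$ with mean zero;
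\item[ii)] $|\nabla^2V|\le c_3(1+|\nabla V|)$ on $\R^d$.
\end{itemize}
\end{assumption}

These are the hypotheses of \cite{AT}, except for an upper bound on $\Delta V$ that follows from ii). The main theorem of \cite{AT}, with explicit constants, reads as follows.

\begin{theorem}[\textbf{Exponential decay in $L^2$}]\label{th:L2}
Let Assumption \ref{ass} hold and let $f_0/f_\infty\in L^2(\mu)$. Define
\begin{equation}\label{const}
K^2:=2+\frac{2c_3\big(2+(2+\sqrt d)c_3\big)}{\kappa_2},\qquad N:=m^2\Big(1+\frac{K^2}{\kappa_1}+\frac1{\kappa_2}\Big),\qquad\lambda:=\frac1{6N}.
\end{equation}
Then
\[
\left\|\frac{f(t)-f_\infty}{f_\infty}\right\|\le\sqrt3\,e^{-\lambda t}\left\|\frac{f_0-f_\infty}{f_\infty}\right\|\qquad\text{for all }t\ge0 .
\]
\end{theorem}

The other results of \cite{AT} involve the weight $V_0:=\sqrt{1+|\nabla V|^2}$ and the matrix $G:=I+p\otimes p$, whose inverse is $I-v\otimes v$. Put
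\[
\mathcal I_x[h]:=\int\frac{\nabla_xh\cdot G^{-1}\nabla_xh}{V_0^3p_0^3}\,d\mu,\qquad
\mathcal I_p[h]:=\int\frac{\nabla_ph\cdot G\nabla_ph}{V_0p_0}\,d\mu,
\]
and let $\HH$ be the space with norm $\|h\|_{\HH}^2:=\|h\|^2+\mathcal I_x[h]+\mathcal I_p[h]$. All constants below are computable and independent of $h_0$.

\begin{theorem}[\textbf{Exponential decay in $\HH$}]\label{th:H1}
Under Assumption \ref{ass} there is $C_2$ such that $\|h(t)\|_{\HH}\le C_2e^{-\lambda t}\|h_0\|_{\HH}$ for all $t\ge0$ and all $h_0\in\HH$ with mean zero.
\end{theorem}

\begin{theorem}[\textbf{Hypoelliptic regularity}]\label{th:reg}
Let Assumption \ref{ass} hold, except possibly for i), and let $t_0>0$. There are $C_3,C_4$ such that, for $h_0\in L^2(\mu)$ and $0<t\le t_0$,
\[
\mathcal I_x[h(t)]\le\frac{C_3}{t^3}\|h_0\|^2,\qquad\mathcal I_p[h(t)]\le\frac{C_4}{t}\|h_0\|^2 .
\]
Consequently $\|h(t)\|_{\HH}\le(t_0^3+C_3+C_4t_0^2)^{1/2}\,t^{-3/2}\|h_0\|$.
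\end{theorem}

\begin{corollary}\label{cor}
Under Assumption \ref{ass}, for each $t_0>0$ there is $C_5$ such that $\|h(t)\|_{\HH}\le C_5e^{-\lambda t}\|h_0\|$ for all $t\ge t_0$ and all $h_0\in L^2(\mu)$ with mean zero.
\end{corollary}

\section{Exponential convergence in $L^2$}\label{sec:L2}

\subsection{The Poisson equation}

Let $\Lambda:=-\Delta+\nabla V\cdot\nabla$.

\begin{lemma}\label{lem:poisson}
For each $u\in L^2(\R^d,\rho_\infty)$ with mean zero, the equation $\Lambda\phi=u$ has a solution $\phi\in H^2(\R^d,\rho_\infty)$ which depends linearly on $u$ and satisfies
\begin{equation}\label{ell}
\|\nabla\phi\|^2=\langle u,\phi\rangle,\qquad\|\nabla\phi\|\le\kappa_2^{-1/2}\|u\|,\qquad\|\nabla^2\phi\|\le K\|u\| .
\end{equation}
\end{lemma}

\begin{proof}
First let $\phi$ be a test function minus its mean, and put $u=\Lambda\phi$. The first identity is an integration by parts, and with i) it gives the second bound. Since $\nabla\Lambda\phi=\Lambda\nabla\phi+\nabla^2V\nabla\phi$, we have Bochner's formula
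\begin{equation}\label{bochner}
\|u\|^2=\langle\nabla\Lambda\phi,\nabla\phi\rangle=\|\nabla^2\phi\|^2+\langle\nabla^2V\nabla\phi,\nabla\phi\rangle .
\end{equation}
The $C^1$ field $n:=\nabla V/(1+|\nabla V|)$ satisfies $|n|\le1$ and $1+|\nabla V|\le2+n\cdot\nabla V$. By ii), also $|\diver n|\le\sqrt d\,c_3$. One integration by parts therefore gives
\begin{align*}
\int(1+|\nabla V|)|\nabla\phi|^2\rho_\infty\,dx&\le2\|\nabla\phi\|^2+\int\diver\big(|\nabla\phi|^2n\big)\rho_\infty\,dx\\
&\le(2+\sqrt d\,c_3)\|\nabla\phi\|^2+2\|\nabla\phi\|\|\nabla^2\phi\| .
\end{align*}
By ii), \eqref{bochner} and Young's inequality,
\[
\|\nabla^2\phi\|^2\le\|u\|^2+c_3\big(2+(2+\sqrt d)c_3\big)\|\nabla\phi\|^2+\tfrac12\|\nabla^2\phi\|^2 ,
\]
and the third bound follows.

The map $u\mapsto\phi$ now extends by continuity, because $\Lambda C_c^\infty$ is dense among the functions of mean zero. Indeed, if $w\in L^2(\R^d,\rho_\infty)$ is orthogonal to $\Lambda C_c^\infty$, then $\Lambda w=0$ in distributions, so $w\in H^1_\loc$. Testing with $\chi^2w$, where $\chi\in C_c^\infty$, gives $\|\nabla(\chi w)\|=\|w\nabla\chi\|$. Letting $\chi\to1$ with $\sup|\nabla\chi|\to0$ shows that $w$ is constant.
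\end{proof}

\subsection{Proof of Theorem \ref{th:L2}}

We use the following facts about the momentum variable:
\begin{equation}\label{moments}
\Pi p=\Pi v=0,\qquad\Pi(v\otimes p)=I,\qquad|v|\le|p|,\qquad D\le\sqrt{1+|p|^2}\,I .
\end{equation}
The second one, the equipartition identity, follows from $vM=-\nabla_pM$. The last two show that every moment needed below is bounded in terms of $m$.

For $h\in L^2(\mu)$ with mean zero, let $u:=\Pi h$ and $g:=h-u$, so that $\|h\|^2=\|u\|^2+\|g\|^2$. Let $\phi$ be the solution of $\Lambda\phi=u$ from Lemma \ref{lem:poisson}. Our Lyapunov functional is
\[
\mathrm H[h]:=N\|h\|^2+\langle h,p\cdot\nabla\phi\rangle .
\]
By \eqref{ell}, $|\langle h,p\cdot\nabla\phi\rangle|\le m\kappa_2^{-1/2}\|h\|^2\le\frac N2\|h\|^2$. Hence
\begin{equation}\label{equiv}
\tfrac N2\|h\|^2\le\mathrm H[h]\le\tfrac{3N}2\|h\|^2 .
\end{equation}
Write $\dot h:=(\LL-\T)h$, and let $\dot\phi$ be the solution of $\Lambda\dot\phi=\Pi\dot h$. Along the flow, the derivative of $\mathrm H$ is
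\[
\dot{\mathrm H}=2N\langle\dot h,h\rangle-\langle\T h,p\cdot\nabla\phi\rangle+\langle\LL h,p\cdot\nabla\phi\rangle+\langle h,p\cdot\nabla\dot\phi\rangle .
\]
We estimate this expression for $h\in C_c^\infty(\R^{2d})$ with mean zero. By \eqref{ibp}, the first term equals $-2N\mathcal D[h]$.

\medskip\noindent\textbf{Step 1, the transport term.} By \eqref{compare} and the equation for $\phi$,
\[
\T(p\cdot\nabla\phi)=-u+(v\otimes p-I):\nabla^2\phi .
\]
The last term has zero average in $p$, so it is orthogonal to $u$. Moreover, $g$ is orthogonal to all functions of $x$. Therefore
\[
-\langle\T h,p\cdot\nabla\phi\rangle=-\|u\|^2+\langle g,v\cdot(\nabla^2\phi)\,p\rangle\le-\|u\|^2+mK\|g\|\|u\|\le-\tfrac34\|u\|^2+m^2K^2\|g\|^2 .
\]

\noindent\textbf{Step 2, the diffusion term.} By \eqref{ibp} and the Cauchy-Schwarz inequality,
\[
\langle\LL h,p\cdot\nabla\phi\rangle=-\int\nabla_ph\cdot D\nabla\phi\,d\mu\le m\,\mathcal D[h]^{1/2}\|\nabla\phi\|\le\tfrac14\|u\|^2+\frac{m^2}{\kappa_2}\mathcal D[h].
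\]

\noindent\textbf{Step 3, the last term.} Since $\dot\phi$ depends only on $x$, \eqref{ell} and \eqref{ibp} give
\[
\|\nabla\dot\phi\|^2=\langle\dot h,\dot\phi\rangle=\langle h,v\cdot\nabla\dot\phi\rangle=\langle g,v\cdot\nabla\dot\phi\rangle\le m\|g\|\|\nabla\dot\phi\| .
\]
Hence $\langle h,p\cdot\nabla\dot\phi\rangle=\langle g,p\cdot\nabla\dot\phi\rangle\le m^2\|g\|^2$.

\medskip
We add these bounds and use $\|u\|^2=\|h\|^2-\|g\|^2$, $m^2+\frac12\le m^2K^2$ and \eqref{PM}:
\[
\dot{\mathrm H}\le-\tfrac12\|h\|^2+2m^2K^2\|g\|^2+\Big(\frac{m^2}{\kappa_2}-2N\Big)\mathcal D[h]\le-\tfrac12\|h\|^2 .
\]
Now $\dot{\mathrm H}$ is a bounded bilinear form in $(h,\dot h)$, so this inequality extends to all $h$ with mean zero in the domain of the generator. For initial data in that domain, \eqref{equiv} gives $\frac d{dt}\mathrm H[h(t)]\le-2\lambda\mathrm H[h(t)]$, and then $\|h(t)\|^2\le3e^{-2\lambda t}\|h_0\|^2$. General data follow by density. \qed

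\begin{remark}
Condition ii) was used only to bound the last term of \eqref{bochner} from below. Thus Theorem \ref{th:L2} also holds if ii) is replaced by $\nabla^2V\ge-c_3I$, with no upper bound on the Hessian. One may then take $K^2=2+c_3/\kappa_2$.
\end{remark}

\section{Hypoelliptic regularity and exponential convergence in $\HH$}\label{sec:H1}

\subsection{The second Lyapunov functional}

We use H\'erau's weights $t,t^2,t^3$ \cite{Her07} and, up to numerical factors, the matrix $P$ of \cite{AT}. Unlike \cite{AT}, we differentiate $P$ only once, and we bound that derivative by $P$ itself.

Let $\sigma:=G^{1/2}$. Then
\[
I\le\sigma\le p_0I,\quad\ \sigma v=p,\quad\ \sigma p=p_0^2v,\quad\ \nabla_pv=\frac{G^{-1}}{p_0},\quad\ \LL=D:\nabla_p^2+\Big(\frac d{p_0}-1\Big)p\cdot\nabla_p .
\]
Let $\tau\ge0$ be a $C^1$ function on $[0,t_0]\times\R^{2d}$ with compact support. With $z:=(\nabla_xh,\nabla_ph)$, define
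\[
P:=\begin{pmatrix}\tau^3G^{-1}&\frac12\tau^2I\\[2pt]\frac12\tau^2I&\tau G\end{pmatrix},\qquad
E:=\begin{pmatrix}\tau^{3/2}\sigma^{-1}&0\\0&\tau^{1/2}\sigma\end{pmatrix},\qquad(X,Y):=Ez,\qquad S:=z\cdot Pz .
\]
Then $S=|X|^2+X\cdot Y+|Y|^2$ and $\frac12E^2\le P\le\frac32E^2$.

\begin{proposition}\label{prop}
Assume ii). There is $\varepsilon\in(0,\frac14]$, depending only on $d$ and $c_3$, with the following property. If
\begin{equation}\label{W}
V_0p_0\tau\le\varepsilon,\qquad p_0|(\partial_t+\T)\tau|\le\varepsilon,\qquad|\sigma\nabla_p\tau|^2\le\varepsilon\tau,
\end{equation}
then every solution of \eqref{Eqh} with $h_0\in\HH$ satisfies
\[
\int S(t)\,d\mu\le\int S(0)\,d\mu+\|h_0\|^2,\qquad0\le t\le t_0 .
\]
\end{proposition}

\begin{proof}
We compute for regular $h$; Section \ref{app:moll} shows how to apply the computation to any solution. Pointwise formulas are meant on $\{\tau>0\}$, and $C$ depends only on $d$ and $c_3$. Put
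\[
\theta:=p_0\tau,\qquad\mathcal A:=\partial_t+\T-\LL,\qquad Z_\alpha:=(\sigma\nabla_p)_\alpha,\qquad W:=\sigma(\nabla_p^2h)\sigma,
\]
\[
Q:=\frac1{p_0}\sum_{\alpha=1}^dZ_\alpha z\cdot PZ_\alpha z\ \ge\ \frac{\tau}{2p_0}|W|^2 .
\]
Note that $1\le V_0\le\varepsilon/\theta$. By \eqref{ibp},
\begin{equation}\label{dS}
\frac d{dt}\int S\,d\mu+2\int Q\,d\mu=\int\Big(z\cdot\big[(\partial_t+\T)P\big]z-\frac2{p_0}\sum_\alpha z\cdot[Z_\alpha P]Z_\alpha z+2Pz\cdot\mathcal Az\Big)d\mu .
\end{equation}
Call the three terms of the integrand $J_1,J_2,J_3$.

\medskip\noindent\textbf{Step 1, derivatives of $P$.} Let $\partial$ be a vector field in $(t,x,p)$ with $p$-component $w$. Then $\partial G=w\otimes p+p\otimes w$, and so
\begin{equation}\label{dP}
E^{-1}(\partial P)E^{-1}=\frac{\partial\tau}{\tau}\begin{pmatrix}3I&I\\I&I\end{pmatrix}+\begin{pmatrix}-B&0\\0&B\end{pmatrix},\qquad B:=(\sigma^{-1}w)\otimes v+v\otimes(\sigma^{-1}w).
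\end{equation}
We have $|\sigma^{-1}w|\le V_0$ for $\partial=\partial_t+\T$, and $|\sigma^{-1}w|=1$ for $\partial=Z_\alpha$. Hence \eqref{W} gives
\[
J_1\le C\varepsilon\frac S\theta,\qquad J_2\le\frac C{\sqrt{p_0}}\Big(\sqrt{\frac\varepsilon\tau}+1\Big)\sqrt{SQ}\le\frac12Q+C\varepsilon\frac S\theta .
\]

\noindent\textbf{Step 2, commutators.} Differentiating $\mathcal Ah=0$ gives
\[
\mathcal A\nabla_xh=\nabla^2V\,\nabla_ph,\qquad\mathcal A\nabla_ph=-\frac{G^{-1}\nabla_xh}{p_0}+R,
\]
where $R$ comes from differentiating the coefficients of $\LL$:
\[
R=\frac1{p_0}\Big(2(\nabla_p^2h)p-(\tr W)\frac p{p_0^2}\Big)+\Big(\frac d{p_0}G^{-1}-I\Big)\nabla_ph .
\]
Thus $\sigma R=p_0^{-1}\big(2Wv-(\tr W)v\big)+\big(\frac d{p_0}G^{-1}-I\big)\sigma\nabla_ph$. Since $\tau|\nabla^2V|\le C$ by ii) and \eqref{W}, it follows that
\[
\big|E\mathcal Az+(0,X/\theta)\big|\le C\big(|Y|+\sqrt Q\big).
\]
Now $J_3=(2X+Y,\,X+2Y)\cdot E\mathcal Az$, and $|X|^2+2X\cdot Y\ge\frac12S-2|Y|^2$. Also $|Y|^2/\theta=\nabla_ph\cdot D\nabla_ph$. Therefore
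\[
J_3\le-\frac S{2\theta}+2\nabla_ph\cdot D\nabla_ph+\frac12Q+C\varepsilon\frac S\theta .
\]

For small $\varepsilon$, these bounds and \eqref{dS} yield
\begin{equation}\label{dS2}
\frac d{dt}\int S\,d\mu+\int_{\{\tau>0\}}\Big(Q+\frac S{4\theta}\Big)d\mu\le2\int_{\{\tau>0\}}\nabla_ph\cdot D\nabla_ph\,d\mu .
\end{equation}
We integrate in time and use $2\int_0^t\mathcal D[h]\,ds\le\|h_0\|^2$, see \eqref{energy}.
\end{proof}

\subsection{Proofs of Theorems \ref{th:H1} and \ref{th:reg}}

Fix $\chi\in C_c^\infty(\R^{2d};[0,1])$ equal to one near the origin, and let $\chi_k:=\chi(\cdot/k)$ for $k\ge1$. We choose
\[
\tau=\frac{\beta\,a(t)\,\chi_k^2}{V_0p_0},\qquad\text{with } a(t)=t/t_0\ \text{ or }\ a(t)=1 .
\]
Condition ii) gives $|\nabla V_0|\le CV_0$. Hence, uniformly in $k$,
\[
|\T\log(V_0p_0)|+|\T\chi_k|\le CV_0,\qquad|\sigma\nabla_p\log p_0|+|\sigma\nabla_p\chi_k|\le C .
\]
So \eqref{W} holds for some $\beta=\beta(d,c_3,t_0)\in(0,1]$. We apply Proposition \ref{prop} and let $k\to\infty$.

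\begin{proof}[\textbf{Proof of Theorem \ref{th:reg}}]
With $a(t)=t/t_0$ we have $S(0)=0$, and we obtain
\[
(\beta t/t_0)^3\,\mathcal I_x[h(t)]+(\beta t/t_0)\,\mathcal I_p[h(t)]\le2\|h_0\|^2
\]
for $h_0\in\HH$. By density and lower semicontinuity, this holds for all $h_0\in L^2(\mu)$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{cor} and Theorem \ref{th:H1}}]
For $t\ge t_0$, Theorem \ref{th:reg} bounds $\|h(t)\|_{\HH}$ by a multiple of $\|h(t-t_0)\|$. Theorem \ref{th:L2} then gives the corollary, and hence Theorem \ref{th:H1} for $t\ge1$. For $t\le1$, the choice $a=1$, $t_0=1$ gives $\beta^3(\mathcal I_x+\mathcal I_p)[h(t)]\le3\|h_0\|_{\HH}^2$, while $\|h(t)\|\le\|h_0\|$.
\end{proof}

\section{Newtonian limit $c\to\infty$}\label{sec:limit}

We now restore the speed of light $c\ge1$ in \eqref{Eq}. This means that
\[
p_0=\sqrt{1+|p|^2/c^2},\qquad v=\frac p{p_0},\qquad D=\frac{I+p\otimes p/c^2}{p_0},\qquad M=\frac{e^{-c^2p_0}}{\int e^{-c^2p_0}dp}.
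\]
The relations $\nabla_pM=-vM$, $Dv=p$ and \eqref{moments} remain true, and
\begin{equation}\label{sandwich}
\sqrt{1+|p|^2}-1\le c^2(p_0-1)=\frac{|p|^2}{1+p_0}\le\frac{|p|^2}2 .
\end{equation}
The next lemma is proved by the Lyapunov function argument of \cite{BBCG}.

\begin{lemma}\label{lem:PM}
Inequality \eqref{PM} holds with a constant $\kappa_1>0$ that depends on $d$ but not on $c\ge1$.
\end{lemma}

\begin{proof}
It suffices to consider $h\in C_c^\infty(\R^d_p)$. Let $\mathcal B$ be the ball of radius $r=4d+1$ about the origin. Let $g$ be $h$ minus its Lebesgue average over $\mathcal B$, and put $\Gamma:=\nabla g\cdot D\nabla g$. Since $p=Dv$, we have $|p\cdot\nabla g|^2\le(p\cdot v)\Gamma$. Hence
\[
\int g^2(p\cdot v)M\,dp=\int\diver(g^2p)M\,dp\le\int\big(d\,g^2+\tfrac12g^2(p\cdot v)+2\Gamma\big)M\,dp .
\]
Outside $\mathcal B$ we have $p\cdot v\ge|p|-1\ge4d$. It follows that
\[
\int g^2M\,dp\le2\int_{\mathcal B}g^2M\,dp+\frac2d\int\Gamma M\,dp .
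\]
On $\mathcal B$ we have $D\ge(1+r^2)^{-1/2}I$, and $\max M\le e^{r^2/2}\min M$ by \eqref{sandwich}. The Poincar\'e inequality on the ball thus bounds $\int_{\mathcal B}g^2M\,dp$ by $C(d)\int\Gamma M\,dp$. Finally, the variance of $h$ is at most $\int g^2M\,dp$.
\end{proof}

\begin{theorem}\label{th:c}
Under Assumption \ref{ass}, Theorem \ref{th:L2} holds for every $c\ge1$, with the prefactor $\sqrt3$ and a rate $\lambda>0$ that does not depend on $c$.
\end{theorem}

\begin{proof}
Section \ref{sec:L2} applies without change. In \eqref{const}, only $\kappa_1$ and $m$ can depend on $c$. The first is bounded below by Lemma \ref{lem:PM}, and the second is bounded above by \eqref{sandwich}.
\end{proof}

\section{Conclusion and Outlook}\label{sec:concl}

The $L^2$ decay follows from two Poincar\'e inequalities, Bochner's formula and the identity $\Pi(v\otimes p)=I$. The last identity holds for any kinetic energy whose Gibbs density decays fast enough, so the corrector $p\cdot\nabla\phi$ may be useful for other non-quadratic Hamiltonians. We have not tried to optimize the rate, or to make the Sobolev estimates uniform in $c$.

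\section{Appendix}

In this section a subscript $\delta$ denotes mollification in $x$ at scale $\delta$. It commutes with $\LL$ and with $v\cdot\nabla_x$.

\subsection{The semigroup}

The following standard fact is taken for granted in \cite{AT}. We include a proof, valid for every $c\ge1$; see \cite{GS,BG} for related results.

\begin{lemma}\label{lem:semigroup}
Let $V\in C^2(\R^d)$ and $e^{-V}\in L^1(\R^d)$. The closure of $\LL-\T$ on $C_c^\infty(\R^{2d})$ generates a contraction semigroup on $L^2(\mu)$. It preserves the mean, and
\begin{equation}\label{energy}
\|h(t)\|^2+2\int_0^t\mathcal D[h(s)]\,ds=\|h_0\|^2 .
\end{equation}
Test functions with mean zero form a core on the subspace of functions with mean zero.
\end{lemma}

\begin{proof}
The operator is dissipative by \eqref{ibp}. By the Lumer-Phillips theorem, it suffices to show that any $g\in L^2(\mu)$ with $(1-\LL-\T)g=0$ in distributions vanishes. We have
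\[
(1-\LL-\T)g_\delta=-\diver_pq,\qquad q:=(g\nabla V)_\delta-g_\delta\nabla V,
\]
and $q\to0$ in $L^2_\loc$ as $\delta\to0$. Elliptic regularity in $p$ gives $g_\delta\in H^1_\loc$. Testing with $\chi^2g_\delta$, where $\chi\in C_c^\infty(\R^{2d};[0,1])$, we find
\[
\|\chi g_\delta\|^2+\mathcal D[\chi g_\delta]=\int g_\delta^2\big(\nabla_p\chi\cdot D\nabla_p\chi-\chi\T\chi\big)d\mu+\int q\cdot(\nabla_p-v)(\chi^2g_\delta)\,d\mu .
\]
By Young's inequality, the last term is at most $\mathcal D[\chi g_\delta]+o(1)$. Hence
\[
\|\chi g\|^2\le\|g\|^2\sup\big(\nabla_p\chi\cdot D\nabla_p\chi+|\T\chi|\big).
\]
Take $\chi=\zeta(x/j)\zeta(p/k)$ with a cutoff $\zeta$ equal to one near the origin. Since $v$ is bounded, the supremum is at most $C/j+C_j/k$. Letting $k\to\infty$ and then $j\to\infty$ gives $g=0$.

Conservation of the mean and \eqref{energy} follow from \eqref{ibp} by density. For the last claim, correct the mean of an approximating sequence by vanishing multiples of a fixed test function.
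\end{proof}

The same argument applies to $\LL+\T$, whose closure is therefore the adjoint generator. By duality, every distributional solution of \eqref{Eqh} in $C([0,\infty);L^2(\mu))$ is given by the semigroup.

\subsection{Justification of the computation in Proposition \ref{prop}}\label{app:moll}

Let $h_0\in\HH$. By \eqref{energy}, $\nabla_ph\in L^2_\loc([0,t_0]\times\R^{2d})$. The mollified solution satisfies
\[
\mathcal Ah_\delta=r,\qquad r:=(\nabla V\cdot\nabla_ph)_\delta-\nabla V\cdot\nabla_ph_\delta .
\]
Since $\nabla V\in C^1$, Friedrichs' commutator lemma shows that $r$ and $\nabla_xr$ tend to zero in $L^2_\loc$ as $\delta\to0$.

We have $(\partial_t-\LL)h_\delta\in L^2_\loc$ and $h_\delta(0)\in H^1_\loc$. Parabolic regularity in $(t,p)$ gives $\partial_th_\delta,\nabla_p^2h_\delta\in L^2_\loc$ up to $t=0$. Thus $z=\nabla_{x,p}h_\delta$ lies in $L^2(0,t_0;H^1_\loc)\cap H^1(0,t_0;H^{-1}_\loc)$. As $P$ is $C^1$ with compact support, this regularity suffices for \eqref{dS}. We obtain \eqref{dS2} for $h_\delta$, with the extra term $2\langle Pz,\nabla_{x,p}r\rangle$ on the right.

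By \eqref{dP} and \eqref{W}, $|Pz|+|\nabla_p(Pz)|\le C_\tau(\sqrt S+\sqrt Q)$, where $C_\tau$ depends on $\tau$ but not on $\delta$. After an integration by parts in $p$, the extra term is therefore at most
\[
\int(Q+S)\,d\mu+C_\tau'\int_{\supp\tau(t)}\big(r^2+|\nabla_xr|^2\big)d\mu .
\]
The first integral is absorbed by the left side of \eqref{dS2}, because $\theta\le\frac14$. We now integrate in time and let $\delta\to0$. The terms with $r$ vanish. The initial term and the right side of \eqref{dS2} converge. At time $t$ we use $h_\delta(t)\to h(t)$ in $L^2_\loc$ and lower semicontinuity. This completes the proof of Proposition \ref{prop}.

\end{document}
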